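\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[An elementary proof of the level 3 bipartition identities]{An elementary proof of the $A_2$ Rogers-Ramanujan bipartition identities of level 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integer partitions, Rogers-Ramanujan identities, Andrews-Gordon type series, Durfee rectangles}
\subjclass[2020]{Primary~11P84, Secondary~05A17, 33D15}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BIR}{\mathsf{R}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Tsuchioka found two identities for 2-colored partitions whose product sides are principal
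characters of level 3 standard modules of type $A^{(1)}_2$, and proved them by cylindric
partitions and computer algebra. We give a short proof that can be checked by hand.
A nine-row table yields the Andrews-Gordon type series, a three-term $q$-difference equation
turns them into double sums, and the double sums are evaluated directly.
The only results assumed are the $q$-binomial theorem, the $q$-Vandermonde sum,
the Durfee rectangle identity and the Jacobi triple product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Rogers-Ramanujan identities}
We write $(a;q)_n=\prod_{0\leq j<n}(1-aq^j)$ for $0\leq n\leq\infty$, and abbreviate
$(a_1;q)_n\cdots(a_k;q)_n$ to $(a_1,\dots,a_k;q)_n$ and $(q;q)_n$ to $(q)_n$.
For $\varepsilon=0,1$, the Rogers-Ramanujan identity
\begin{equation*}
\sum_{n\geq 0}\frac{q^{n^2+\varepsilon n}}{(q)_n}=\frac{1}{(q^{1+\varepsilon},q^{4-\varepsilon};q^5)_\infty}
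\end{equation*}
counts the partitions whose parts exceed $\varepsilon$ and are at least 2 apart.
Lepowsky and Wilson~\cite{LW} explained these identities by the level 3 standard modules of
type $A^{(1)}_1$. Our subject is the analog for $A^{(1)}_2$ due to Tsuchioka~\cite{Tsu}.

\subsection{The main result}
Take two copies of the positive integers, one plain and one underlined, ordered by
\begin{equation*}
\ul{1}<1<\ul{2}<2<\ul{3}<3<\cdots.
\end{equation*}
Both $k$ and $\ul{k}$ have \emph{content} $k$. A \emph{2-colored partition} (or bipartition)
$\lambda$ is a finite weakly decreasing sequence of these symbols, which are its parts.
The number of parts is $\ell(\lambda)$ and the sum of their contents is $|\lambda|$.
A \emph{block} of $\lambda$ is a run of consecutive parts. Tsuchioka's conditions are as follows.
\begin{enumerate}
\item[(D1)] Two adjacent parts whose contents differ by at most 1 have different colors,
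and the sum of their contents is a multiple of 3.
\item[(D2)] There is no block $(\ul{k+2},k)$ with $2k+2\notin 3\ZZ$.
\item[(D3)] For $k\geq 1$, none of the following is a block:
\begin{equation*}
(3k,\ul{3k},\ul{3k-2}),\quad (3k+2,3k,\ul{3k}),\quad (\ul{3k+2},3k+1,3k-1,\ul{3k-2}).
\end{equation*}
\item[(D4)] None of $\ul{1}$, $1$, $\ul{2}$ is a part.
\end{enumerate}
The 2-colored partitions obeying (D1)--(D3) form a set $\BIR$, and those that also obey (D4)
form a subset $\BIR'$.

\begin{Thm}[{\cite[Theorem 1.1]{Tsu}}]\label{main}
We have
\begin{equation*}
\sum_{\lambda\in\BIR}q^{|\lambda|}=\frac{(q^2,q^4;q^6)_\infty}{(q,q,q^3,q^3,q^5,q^5;q^6)_\infty},
\qquad
\sum_{\lambda\in\BIR'}q^{|\lambda|}=\frac{1}{(q^2,q^3,q^3,q^4;q^6)_\infty}.
\end{equation*}
\end{Thm}

\begin{Ex}
The coefficient of $q^4$ in the first product and that of $q^6$ in the second are both $5$.
They count, respectively,
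\begin{equation*}
(4),(\ul{4}),(3,1),(3,\ul{1}),(\ul{3},\ul{1})
\quad\text{and}\quad
(6),(\ul{6}),(4,2),(\ul{4},2),(3,\ul{3}).
\end{equation*}
\end{Ex}

We give a new proof of Theorem \ref{main} in three steps, each proved in full below. Put
\begin{equation*}
S(u,v,y,z)=\sum_{a,b,c,d\geq 0}
\frac{q^{(a+b)^2+3(a+b)(c+d)+3(c+d)^2}\,u^av^by^cz^d}{(q)_a(q)_b(q^3;q^3)_c(q^3;q^3)_d}.
\end{equation*}
The first step recovers Tsuchioka's Andrews-Gordon type series.

\begin{Thm}[{\cite[Theorem 1.6]{Tsu}}]\label{AG}
We have
\begin{equation*}
\sum_{\lambda\in\BIR}x^{\ell(\lambda)}q^{|\lambda|}=S(x,x,x^2,x^2),\qquad
\sum_{\lambda\in\BIR'}x^{\ell(\lambda)}q^{|\lambda|}=S(xq^2,xq,x^2q^3,x^2q^3).
\end{equation*}
\end{Thm}

The point of our proof is to abandon the variable $x$ at this stage. At $x=1$, these two series
are the values of the single function $S(w^2,w,w^3,w^3)$ at $w=1$ and $w=q$.
This function satisfies a very short $q$-difference equation, which gives the second step.
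Let $\qb{n}{j}=\qb{n}{j}_q$ be $(q)_n/((q)_j(q)_{n-j})$ if $0\leq j\leq n$, and $0$ otherwise.

\begin{Thm}\label{trans}
We have
\begin{equation*}
S(w^2,w,w^3,w^3)=\sum_{s,t\geq 0}q^{s^2-st+t^2}\qb{s+t}{s}_{q^3}
\frac{w^{s+t}(wq^{s+t+1};q)_\infty}{(q)_{s+t}}.
\end{equation*}
\end{Thm}

For $\varepsilon=0,1$, the right hand side at $w=q^\varepsilon$ is $(q)_\infty U_\varepsilon$, where
\begin{equation*}
U_\varepsilon=\sum_{s,t\geq 0}\frac{q^{s^2-st+t^2+\varepsilon(s+t)}}{(q)_{s+t}(q)_{s+t+\varepsilon}}\qb{s+t}{s}_{q^3}.
\end{equation*}
The third step is a direct evaluation of these sums, whose values were first obtained by
Andrews, Schilling and Warnaar.

\begin{Thm}[{the modulus 6 case of \cite[Theorem 5.4]{ASW}}]\label{ASW}
We have
\begin{equation*}
(q)_\infty U_0=\frac{(q^2,q^4;q^6)_\infty}{(q,q,q^3,q^3,q^5,q^5;q^6)_\infty},\qquad
(q)_\infty U_1=\frac{1}{(q^2,q^3,q^3,q^4;q^6)_\infty}.
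\end{equation*}
\end{Thm}

\subsection{Earlier work}
The proof in \cite[\S5--\S7]{Tsu} is the only earlier proof of Theorem \ref{main} that we know.
It obtains third order $q$-difference equations in $x$ for $\BIR$ and $\BIR'$ from a finite
automaton, as in \cite{TT}, and the Murray-Miller algorithm. It obtains two more equations
from the Corteel-Welsh recursion~\cite{CW} for cylindric partitions. Four computer-generated
certificates match these equations with quadruple sums, and Borodin's formula~\cite{Bor} supplies
the products. We take the shape of the series $S$ from \cite{Tsu}, but need none of these tools.
Tsuchioka also shows, by a spanning argument with vertex operators, that Theorem \ref{main} is
equivalent to a basis theorem for $V(\Lambda_0+\Lambda_1+\Lambda_2)$ and $V(3\Lambda_0)$.
That argument is independent of either proof of Theorem \ref{main}, and we do not revisit it.

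The method of our first step is familiar. Sorting partitions by their smallest parts is
classical \cite[Chapters 7 and 8]{And}, and checking the resulting equations by contiguous
relations of a multiple sum was made systematic by Chern~\cite{Che}.
Kanade and Russell~\cite{KR} used contiguous relations to connect the sums $U_\varepsilon$ with
cylindric partitions. This connection is now known at all levels through the work of
Warnaar~\cite{War} and of Chern, Nguyen, Tran and Wakhare~\cite{CNTW}.
We have not found Theorem \ref{trans} in the literature.

In \cite{ASW}, Theorem \ref{ASW} is derived from the $A_2$ Bailey lemma and an identity of
Gessel and Krattenthaler~\cite{GK}. Our third step is a stripped-down version of that argument.
Lemma \ref{durfee3} is in essence a limiting case of the summation behind the $A_2$ Bailey lemma,
and Lemma \ref{cubic} takes the place of the Gessel-Krattenthaler identity.
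The series $T_0$ in \S\ref{thetasec} is the cubic theta function $b(q^2)$, whose product form is
due to Borwein, Borwein and Garvan~\cite{BBG}.

\subsection{Classical identities}
All series are formal power series in $q$ whose coefficients are Laurent polynomials in the
other variables. We use the following identities (see \cite[Chapters 2 and 3]{And}), in which
$m,n\geq 0$ and $k,\delta\in\ZZ$:
\begin{gather}
(-\zeta;q)_n=\sum_{j\geq 0}q^{\binom{j}{2}}\qb{n}{j}\zeta^j,\qquad
(-\zeta;q)_\infty=\sum_{j\geq 0}\frac{q^{\binom{j}{2}}\zeta^j}{(q)_j},\label{binom}\\
\qb{m+n}{k}=\sum_{p\geq 0}q^{p(n-k+p)}\qb{m}{p}\qb{n}{k-p},\label{vander}\\
\sum_{\substack{i,j\geq 0\\ i-j=\delta}}\frac{q^{ij}}{(q)_i(q)_j}=\frac{1}{(q)_\infty},\label{durfee}\\
\theta(\zeta;q):=\sum_{j\in\ZZ}q^{\binom{j}{2}}\zeta^j=(q,-\zeta,-q/\zeta;q)_\infty.\label{jtp}
\end{gather}

\medskip
\noindent{\bf Organization of the paper.}
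Theorems \ref{AG}, \ref{trans} and \ref{ASW} are proved in \S\ref{secAG}, \S\ref{sectrans}
and \S\ref{secASW}, respectively. They are combined in \S\ref{final}.

\section{Andrews-Gordon type series}\label{secAG}

\subsection{Contiguous relations}
For nonnegative integers $i,j,k,l$, put
\begin{equation*}
\br{i,j,k,l}=S(uq^i,vq^j,yq^{3k},zq^{3l}).
\end{equation*}
We drop the commas when the entries are single digits.

\begin{Lem}\label{contig}
We have
\begin{align}
\br{i,j,k,l}&=\br{i+1,j,k,l}+uq^{i+1}\br{i+2,j+2,k+1,l+1},\tag{S1}\\
\br{i,j,k,l}&=\br{i,j+1,k,l}+vq^{j+1}\br{i+2,j+2,k+1,l+1},\tag{S2}\\
\br{i,j,k,l}&=\br{i,j,k+1,l}+yq^{3k+3}\br{i+3,j+3,k+2,l+2},\tag{S3}\\
\br{i,j,k,l}&=\br{i,j,k,l+1}+zq^{3l+3}\br{i+3,j+3,k+2,l+2}.\tag{S4}
\end{align}
If $y=uv$ and $i+j=3k$, we also have
\begin{align}
\br{i,j,k,l}&=\br{i+1,j,k+1,l}+uq^{i+1}\br{i+2,j+1,k+1,l+1},\tag{S5}\\
\br{i,j,k,l}&=\br{i,j+1,k+1,l}+vq^{j+1}\br{i+1,j+2,k+1,l+1}.\tag{S6}
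\end{align}
\end{Lem}

\begin{proof}
In $\br{i,j,k,l}-\br{i+1,j,k,l}$, the summand acquires the factor $1-q^a$. Cancel it against
$(q)_a$ and replace $a$ by $a+1$. The quadratic form increases by $2(a+b)+3(c+d)+1$, which gives (S1).
Likewise, replacing $c$ by $c+1$ increases the form by $3(a+b)+6(c+d)+3$, which gives (S3).
Since $S$ is symmetric in $u,v$ and in $y,z$, we get (S2) and (S4).

Put $Z=\br{i+4,j+3,k+2,l+2}$. By (S3) and (S2),
\begin{align*}
\br{i+1,j,k,l}&=\br{i+1,j,k+1,l}+yq^{3k+3}Z,\\
\br{i+2,j+2,k+1,l+1}&=\br{i+2,j+1,k+1,l+1}-vq^{j+2}Z.
\end{align*}
Substitute these into (S1). The coefficient of $Z$ is $yq^{3k+3}-uvq^{i+j+3}=0$, so (S5) holds.
Relation (S6) follows by symmetry.
\end{proof}

\subsection{Removing the smallest parts}
Define 2-colored partitions $\tau_0,\dots,\tau_8$ and integers $\sigma(0),\dots,\sigma(8)$ by the
left half of the following table. The right half will be used in \S\ref{proofAG}.
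\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c||c|c|c}
r&\tau_r&x^{\ell(\tau_r)}q^{|\tau_r|}&\sigma(r)&G_r&G_{\sigma(r)}&\text{relation}\\ \hline
0&(\ul{2},1)&x^2q^3&9 &\br{0000}&\br{3322}&\text{(S3)}\\
1&(2,\ul{1})&x^2q^3&10&\br{0010}&\br{3332}&\text{(S4)}\\
2&(\ul{1})  &xq    &7 &\br{0011}&\br{2222}&\text{(S1)}\\
3&(1)       &xq    &8 &\br{1011}&\br{3222}&\text{(S2)}\\
4&(\ul{2})  &xq^2  &9 &\br{1111}&\br{3322}&\text{(S1)}\\
5&(2)       &xq^2  &9 &\br{2111}&\br{3322}&\text{(S6)}\\
6&(3,\ul{3})&x^2q^6&15&\br{2221}&\br{5543}&\text{(S4)}\\
7&(\ul{3})  &xq^3  &13&\br{2222}&\br{4433}&\text{(S1)}\\
8&(3)       &xq^3  &14&\br{3222}&\br{5433}&\text{(S2)}
\end{array}
\end{equation*}

For $r\geq 0$, let $\tau_{r+9}$ be $\tau_r$ with every content increased by 3 and the colors kept.
The \emph{type} of a nonempty $\lambda\in\BIR$ is the least $r$ such that $\lambda$ ends with the
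block $\tau_r$. The empty partition has type $\infty$. Let $\BIR_r$ consist of the elements of
$\BIR$ of type at least $r$, and put
\begin{equation*}
F_r(x)=\sum_{\lambda\in\BIR_r}x^{\ell(\lambda)}q^{|\lambda|}.
\end{equation*}
Explicitly, $\BIR_0=\BIR$, and the sets
$\BIR_5,\BIR_6,\BIR_8,\BIR_9,\BIR_{13},\BIR_{14},\BIR_{15}$ consist of the elements of $\BIR$
whose parts are all at least $2,\ul{3},3,\ul{4},\ul{5},5,\ul{6}$, respectively.
In particular, $\BIR_5=\BIR'$.
The set $\BIR_7$ consists of the elements of $\BIR_6$ not ending with $(3,\ul{3})$, and
$\BIR_{10}$ of the elements of $\BIR_9$ not ending with $(\ul{5},4)$.

\begin{Prop}\label{sysprop}
We have
\begin{equation}\label{system}
\begin{aligned}
F_r(x)&=F_{r+1}(x)+x^{\ell(\tau_r)}q^{|\tau_r|}F_{\sigma(r)}(x)&&(0\leq r\leq 8),\\
F_{r+9}(x)&=F_r(xq^3),\qquad F_r(0)=1&&(r\geq 0).
\end{aligned}
\end{equation}
This system has no other solution in $\ZZ[[x,q]]$.
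\end{Prop}

\begin{proof}
Conditions (D1)--(D3) are invariant under shifting all contents by 3, which gives the second line.
For the first line, we show that the elements of type $r\leq 8$ are exactly the concatenations
$(\mu,\tau_r)$ with $\mu\in\BIR_{\sigma(r)}$.

By (D1) and (D2), the parts that may immediately precede a part of content at most 3 are as follows.
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\text{part}&\ul{1}&1&\ul{2}\text{ or }2&\ul{3}&3\\ \hline
\text{preceded by}&\geq 2&\ul{2}\text{ or }\geq 3&\geq\ul{4}&3\text{ or }\geq\ul{5}&\geq 5
\end{array}
\end{equation*}
The only blocks in (D3) that involve a part of content at most 3 are
$(3,\ul{3},\ul{1})$, $(5,3,\ul{3})$ and $(\ul{5},4,2,\ul{1})$.
Hence $(\mu,\tau_r)$ is an element of $\BIR$ of type $r$ if and only if $\mu\in\BIR$ and the
following holds.
\begin{itemize}
\item For $r=0,4,5$: all parts of $\mu$ are at least $\ul{4}$.
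\item For $r=1$: all parts of $\mu$ are at least $\ul{4}$, and $\mu$ does not end with $(\ul{5},4)$.
\item For $r=2$: all parts of $\mu$ are at least $\ul{3}$ (a last part $2$ would give type 1),
and $\mu$ does not end with $(3,\ul{3})$.
\item For $r=3$: all parts of $\mu$ are at least $3$ (a last part $\ul{2}$ would give type 0).
\item For $r=6$: all parts of $\mu$ are at least $\ul{6}$ (a last part $5$ would violate (D3)).
\item For $r=7$: all parts of $\mu$ are at least $\ul{5}$ (a last part $3$ would give type 6).
\item For $r=8$: all parts of $\mu$ are at least $5$.
\end{itemize}
In each case this says that $\mu\in\BIR_{\sigma(r)}$.

For uniqueness, suppose that the difference $(\Delta_r)_{r\geq 0}$ of two solutions is nonzero.
Let $x^n$ be the lowest power of $x$ occurring in any $\Delta_r$, so that $n\geq 1$, and let
$\delta_r\in\ZZ[[q]]$ be its coefficient in $\Delta_r$. Then \eqref{system} gives
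$\delta_0=\delta_1=\dots=\delta_9$ and $\delta_{r+9}=q^{3n}\delta_r$.
Thus every $\delta_r$ is zero, a contradiction.
\end{proof}

\subsection{A proof of Theorem \ref{AG}}\label{proofAG}
Take $(u,v,y,z)=(x,x,x^2,x^2)$, so that $y=uv$. Define $G_0(x),\dots,G_8(x)$ by the table, and put
$G_{r+9}(x)=G_r(xq^3)$ for $r\geq 0$. Replacing $x$ by $xq^3$ adds $(3,3,2,2)$ to the entries of a
bracket. Hence $G_9=\br{3322}$, and $G_{\sigma(r)}$ is as listed. For each $0\leq r\leq 8$, the relation
named in row $r$, applied to $G_r$, reads
\begin{equation*}
G_r=G_{r+1}+x^{\ell(\tau_r)}q^{|\tau_r|}G_{\sigma(r)}.
\end{equation*}
As $G_r(0)=1$, Proposition \ref{sysprop} gives $F_r=G_r$ for all $r$.
The cases $r=0$ and $r=5$ are Theorem \ref{AG}. \qed

\section{A three-term $q$-difference equation}\label{sectrans}
We show that both sides of Theorem \ref{trans} are annihilated by the operator
\begin{equation*}
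(\mathcal{D}f)(w)=f(w)-(1+qw^2)f(qw)-(qw+q^2w^2+q^3w^3)f(q^2w).
\end{equation*}

\subsection{The quadruple sum}
\begin{Prop}\label{Df}
The series $f(w)=S(w^2,w,w^3,w^3)$ satisfies $\mathcal{D}f=0$.
\end{Prop}

\begin{proof}
Take $(u,v,y,z)=(w^2,w,w^3,w^3)$, so that again $y=uv$. Then $f(w)=\br{0000}$,
$f(qw)=\br{2111}$ and $f(q^2w)=\br{4222}$. Lemma \ref{contig} gives
\begin{align*}
\br{0000}&=\br{1010}+qw^2\br{2111}&&\text{by (S5)},\\
\br{1010}&=\br{1011}+q^3w^3\br{4332}&&\text{by (S4)},\\
\br{1011}&=\br{2011}+q^2w^2\br{3222}&&\text{by (S1)},\\
\br{2011}&=\br{2111}+qw\br{4222}&&\text{by (S2)},\\
\br{3222}&=\br{4222}+q^4w^2\br{5433}&&\text{by (S1)},\\
\br{4332}&=\br{4222}-q^3w\br{5433}&&\text{by (S6) applied to $\br{4222}$}.
\end{align*}
Add the first four lines and substitute the last two.
The terms $\pm q^6w^4\br{5433}$ cancel, and what remains is $\mathcal{D}f=0$.
\end{proof}

\subsection{The double sum}
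The right hand side of Theorem \ref{trans} is $g(w)=\sum_{n\geq 0}h_nK_n(w)$, where
\begin{equation*}
h_n=\sum_{s+t=n}q^{s^2-st+t^2}\qb{n}{s}_{q^3},\qquad
K_n(w)=\frac{w^n(wq^{n+1};q)_\infty}{(q)_n}.
\end{equation*}
Since $s^2-st+t^2\geq (s+t)^2/4$, the sum converges in $\ZZ[w][[q]]$. We put $h_{-1}=0$.

\begin{Lem}\label{hrec}
For $n\geq 0$, we have $h_{n+1}=2q^{2n+1}h_n+q^n(1-q^{3n})h_{n-1}$.
\end{Lem}

\begin{proof}
Write $(-\zeta;q^3)_\infty^2=\sum_n e_n\zeta^n$. If $s+t=n$, then
$3\binom{s}{2}+3\binom{t}{2}=s^2-st+t^2+n(n-3)/2$. So \eqref{binom} gives
$e_n=q^{n(n-3)/2}h_n/(q^3;q^3)_n$ for $n\geq 0$.
From $(-\zeta;q^3)_\infty^2=(1+\zeta)^2(-q^3\zeta;q^3)_\infty^2$ we get
\begin{equation*}
(1-q^{3n+3})e_{n+1}=2q^{3n}e_n+q^{3n-3}e_{n-1}.
\end{equation*}
Multiplying by $q^{-(n+1)(n-2)/2}(q^3;q^3)_n$ gives the claim.
\end{proof}

\begin{Prop}\label{Dg}
We have $\mathcal{D}g=0$.
\end{Prop}

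\begin{proof}
Put $L_n=(1-q^n)K_n(w)$. We claim that, for $n\geq 0$,
\begin{equation}\label{kernel}
\mathcal{D}K_n=L_n-2q^{2n+1}L_{n+1}-q^{n+1}(1-q^{3n+3})L_{n+2}.
\end{equation}
With $p=q^n$ and $P=w^n(wq^{n+3};q)_\infty/(q)_n$, the definitions give
\begin{gather*}
K_n(w)-L_n=p(1-qpw)(1-q^2pw)P,\qquad K_n(qw)=p(1-q^2pw)P,\\
K_n(q^2w)=p^2P,\qquad L_{n+1}=w(1-q^2pw)P,\qquad (1-qp)L_{n+2}=w^2P.
\end{gather*}
Therefore
\begin{equation*}
K_n(w)-L_n-(1+qw^2)K_n(qw)+2qp^2L_{n+1}=qpw(p-w)(1-q^2pw)P
\end{equation*}
and
\begin{multline*}
(qw+q^2w^2+q^3w^3)K_n(q^2w)-qp(1-q^3p^3)L_{n+2}\\
=qpw\bigl(p(1+qw+q^2w^2)-w(1+qp+q^2p^2)\bigr)P.
\end{multline*}
The two right hand sides are equal, which proves \eqref{kernel}.
Multiply \eqref{kernel} by $h_n$ and sum over $n$. Since $L_0=0$, we get
\begin{equation*}
\mathcal{D}g=\sum_{n\geq 0}\bigl(h_{n+1}-2q^{2n+1}h_n-q^n(1-q^{3n})h_{n-1}\bigr)L_{n+1},
\end{equation*}
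which vanishes by Lemma \ref{hrec}.
\end{proof}

\subsection{A proof of Theorem \ref{trans}}
We have $f(0)=g(0)=1$. If $f\neq g$, let $\delta w^n$ be the lowest nonzero term of $f-g$ as a
series in $w$, so that $n\geq 1$. The coefficient of $w^n$ in $\mathcal{D}(f-g)$ is then
$(1-q^n)\delta\neq 0$. This contradicts Propositions \ref{Df} and \ref{Dg}. \qed

\section{The infinite products}\label{secASW}
In this section, $\omega=\exp(2\pi\sqrt{-1}/3)$ and $\varepsilon\in\{0,1\}$.
For $k=(k_1,k_2,k_3)\in\ZZ^3$ and $s\in\ZZ$, we write
\begin{equation*}
|k|=k_1+k_2+k_3,\qquad k+s=(k_1+s,k_2+s,k_3+s),\qquad \nu(k)=\sum_{i=1}^3\binom{k_i}{2}.
\end{equation*}
The vectors $\alpha\in\ZZ^3$ with $|\alpha|=3s+\varepsilon$ are the vectors $k+s$ with
$|k|=\varepsilon$, and for these
\begin{equation}\label{nushift}
\nu(k+s)=\nu(k)+3\binom{s}{2}+\varepsilon s.
\end{equation}

\subsection{Three Durfee rectangles}
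For $N\in\ZZ$ and $\alpha\in\ZZ^3$, put
\begin{equation*}
E(N,\alpha)=N^2-N|\alpha|+\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1,\qquad
B(N,\alpha)=\qb{N}{\alpha_1}\qb{N}{\alpha_2}\qb{N}{\alpha_3}.
\end{equation*}

\begin{Lem}\label{durfee3}
For every $k\in\ZZ^3$, we have
\begin{equation*}
\sum_{N\geq 0}\sum_{s\in\ZZ}\frac{q^{E(N,k+s)}B(N,k+s)}{(q)_N^2}=\frac{1}{(q)_\infty^3},
\end{equation*}
and every summand lies in $\ZZ[[q]]$.
\end{Lem}

\begin{proof}
Let $d(i,j)=q^{ij}/((q)_i(q)_j)$ if $i,j\geq 0$, and $d(i,j)=0$ otherwise. We first show that
\begin{equation}\label{split}
\frac{q^{E(N,\alpha)}B(N,\alpha)}{(q)_N^2}
=\sum_{p\in\ZZ}d(\alpha_1-p,\alpha_2-p)\,d(p,\alpha_3)\,d(N-\alpha_1-\alpha_2+p,N-\alpha_3).
\end{equation}
Both sides vanish unless $0\leq\alpha_1\leq N$. In that case, expand $\qb{N}{\alpha_2}$ by
\eqref{vander} with $m=\alpha_1$ and $n=N-\alpha_1$. The $q$-factorials then agree with those on the
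right of \eqref{split}. So do the powers of $q$, because
\begin{multline*}
E(N,\alpha)+p(N-\alpha_1-\alpha_2+p)\\
=(\alpha_1-p)(\alpha_2-p)+p\alpha_3+(N-\alpha_1-\alpha_2+p)(N-\alpha_3).
\end{multline*}

The right hand side of \eqref{split} vanishes for $N<0$. Putting $\alpha=k+s$, $p=s+j$ and
$N=s+M$, we may therefore write the sum in the lemma as
\begin{equation*}
\sum_{j\in\ZZ}d(k_1-j,k_2-j)\sum_{s\in\ZZ}d(s+j,s+k_3)\sum_{M\in\ZZ}d(M-k_1-k_2+j,M-k_3).
\end{equation*}
A bound on the power of $q$ leaves finitely many $j$, then finitely many $s$, then finitely many $M$,
so the rearrangement is valid. By \eqref{durfee}, the sums over $M$, $s$ and $j$, taken in this
order, each contribute $1/(q)_\infty$.
\end{proof}

\subsection{Cube roots of unity}
\begin{Lem}\label{cubic}
For $N\geq 0$ and $s\in\ZZ$, we have (with $0^0=1$)
\begin{equation*}
(q^N-1)^\varepsilon q^{\varepsilon s}\qb{N-\varepsilon}{s}_{q^3}
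=\sum_{|k|=\varepsilon}\omega^{k_1-k_2}q^{\nu(k)+\varepsilon k_3}B(N,k+s).
\end{equation*}
\end{Lem}

\begin{proof}
Both sides vanish if $(N,\varepsilon)=(0,1)$, so assume $N\geq\varepsilon$.
From $(1+X)(1+\omega X)(1+\omega^2X)=1+X^3$ we get
\begin{equation*}
(-\omega\zeta,-\omega^2\zeta,-q^\varepsilon\zeta;q)_N=
\begin{cases}
(-\zeta^3;q^3)_N&\text{if $\varepsilon=0$},\\
(1-\zeta+\zeta^2)(1+q^N\zeta)(-q^3\zeta^3;q^3)_{N-1}&\text{if $\varepsilon=1$}.
\end{cases}
\end{equation*}
The only term of $(1-\zeta+\zeta^2)(1+q^N\zeta)$ whose degree is 1 modulo 3 is $(q^N-1)\zeta$.
Comparing the coefficients of $\zeta^{3s+\varepsilon}$ by \eqref{binom}, we obtain
\begin{equation*}
\sum_{|k|=\varepsilon}\omega^{k_1-k_2}q^{\nu(k+s)+\varepsilon(k_3+s)}B(N,k+s)
=(q^N-1)^\varepsilon q^{3\binom{s}{2}+3\varepsilon s}\qb{N-\varepsilon}{s}_{q^3}.
\end{equation*}
Now use \eqref{nushift} and divide by $q^{3\binom{s}{2}+2\varepsilon s}$.
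\end{proof}

\subsection{Two theta series}\label{thetasec}
Put
\begin{equation*}
T_\varepsilon=\sum_{|k|=\varepsilon}\omega^{k_1-k_2}q^{2\nu(k)+\varepsilon k_3}.
\end{equation*}

\begin{Lem}\label{theta}
We have
\begin{equation*}
T_0=\frac{(q^2;q^2)_\infty^3}{(q^6;q^6)_\infty},\qquad
T_1=-\frac{(q^6;q^6)_\infty(q,q,q^2;q^2)_\infty}{(q^3;q^6)_\infty^2}.
\end{equation*}
\end{Lem}

\begin{proof}
Let $H_\varepsilon(\zeta)=\theta(\omega\zeta;q^2)\,\theta(\omega^2\zeta;q^2)\,\theta(q^\varepsilon\zeta;q^2)$.
By \eqref{nushift}, the coefficient of $\zeta^{3s+\varepsilon}$ in $H_\varepsilon(\zeta)$ is
$q^{6\binom{s}{2}+3\varepsilon s}T_\varepsilon$. By \eqref{jtp},
\begin{equation*}
H_0(\zeta)=(q^2;q^2)_\infty^3(-\zeta^3,-q^6/\zeta^3;q^6)_\infty
=\frac{(q^2;q^2)_\infty^3}{(q^6;q^6)_\infty}\,\theta(\zeta^3;q^6),
\end{equation*}
and the constant term gives $T_0$. For $\varepsilon=1$, extracting the powers $\zeta^{3s+1}$ gives
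\begin{equation*}
H_1(\zeta)+\omega^{-1}H_1(\omega\zeta)+\omega^{-2}H_1(\omega^2\zeta)=3T_1\,\zeta\,\theta(q^3\zeta^3;q^6).
\end{equation*}
Set $\zeta=-1$. The second and third terms on the left contain the factor $\theta(-1;q^2)=0$.
By \eqref{jtp}, $\theta(-\omega^j;q^2)=(1-\omega^j)(q^6;q^6)_\infty$ for $j=1,2$.
Since $(1-\omega)(1-\omega^2)=3$, the equation becomes
\begin{equation*}
3(q^6;q^6)_\infty^2(q,q,q^2;q^2)_\infty=-3T_1\,(q^3,q^3,q^6;q^6)_\infty.\qedhere
\end{equation*}
\end{proof}

\subsection{A proof of Theorem \ref{ASW}}
Put $Q=N^2-(3s+\varepsilon)N+3s^2+2\varepsilon s$. Multiply the identity of Lemma \ref{cubic} by
$q^{Q}/(q)_N^2$, and sum over $N\geq 0$ and $s\in\ZZ$.

On the left, the nonzero terms have $N=s+t+\varepsilon$ with $s,t\geq 0$. For these,
\begin{equation*}
Q+\varepsilon s=s^2-st+t^2+\varepsilon(s+t),\qquad
\frac{(q^N-1)^\varepsilon}{(q)_N^2}=\frac{(-1)^\varepsilon}{(q)_{s+t}(q)_{s+t+\varepsilon}},
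\end{equation*}
so the sum is $(-1)^\varepsilon U_\varepsilon$.

On the right, $|k|=\varepsilon=\varepsilon^2$ implies $k_1k_2+k_2k_3+k_3k_1=-\nu(k)$, and hence
$Q=E(N,k+s)+\nu(k)$. The exponent $2\nu(k)+\varepsilon k_3$ tends to infinity with $k$, so we may
sum over $N$ and $s$ first. By Lemma \ref{durfee3}, the sum is $T_\varepsilon/(q)_\infty^3$.

Thus $(q)_\infty U_\varepsilon=(-1)^\varepsilon T_\varepsilon/(q)_\infty^2$.
By Lemma \ref{theta} and $(q)_\infty=(q,q^2;q^2)_\infty$, we get
\begin{equation*}
(q)_\infty U_0=\frac{(q^2;q^2)_\infty}{(q^6;q^6)_\infty(q;q^2)_\infty^2},\qquad
(q)_\infty U_1=\frac{(q^6;q^6)_\infty}{(q^2;q^2)_\infty(q^3;q^6)_\infty^2}.
\end{equation*}
Written in base $q^6$, these are the stated products. \qed

\subsection{A proof of Theorem \ref{main}}\label{final}
Theorem \ref{AG} at $x=1$ and Theorem \ref{trans} at $w=1$ and $w=q$ give
\begin{equation*}
\sum_{\lambda\in\BIR}q^{|\lambda|}=S(1,1,1,1)=(q)_\infty U_0,\qquad
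\sum_{\lambda\in\BIR'}q^{|\lambda|}=S(q^2,q,q^3,q^3)=(q)_\infty U_1.
\end{equation*}
Theorem \ref{ASW} completes the proof. \qed

\end{document}
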